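\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sM}{\mathcal{M}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}

\title{Nef cotangent bundles and maps from abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of H\"oring's structure theorem for projective
manifolds with nef cotangent bundle and semiample canonical bundle. The
\'etale cover is obtained directly, as a universal family of abelian
varieties mapping to the manifold.
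\end{abstract}

\maketitle

\section{Introduction}

Ueno showed that a submanifold of a complex torus is a torus bundle over a
base of general type \cite[Thm.10.9]{Uen75}. Such a submanifold has globally
generated cotangent bundle, and Wu and Zheng \cite{WZ02} predicted that
nefness is enough for a similar description.

\begin{conjecture}
Up to finite \'etale cover, the Iitaka fibration of a compact K\"ahler
manifold with nef cotangent bundle is a smooth family of complex tori over a
canonically polarised manifold.
\end{conjecture}

The aim of this note is a simpler proof of the following theorem of H\"oring
\cite[Thm.1.2]{Hor13}.

\begin{theorem}\label{main}
Suppose that $X$ is a projective manifold, that $\Omega_X$ is nef and that
$K_X$ is semiample. Then $X$ has a finite \'etale cover $X'$ whose Iitaka
fibration $\varphi\colon X'\to Y$ is an abelian scheme over a projective
manifold $Y$ with $K_Y$ ample. In particular $\varphi$ is smooth and its
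fibres are complex tori.
\end{theorem}

The proof in \cite{Hor13} is the only one we know, and later work such as
\cite{IM22} quotes the theorem from there. It improves the Iitaka fibration
of $X$ in stages. Equidimensionality comes from Kawamata's theorem on
rational curves \cite{Kaw91}. The reduced fibres are shown to be smooth by
\cite[Prop.5.1]{DPS94} and a foliation argument. Multiple fibres are removed
using theorems of Nakayama \cite{Nak99} and Koll\'ar \cite{Kol93} on
fundamental groups of torus fibrations. Finally, ampleness of $K_Y$ needs
another result of \cite{Kol93} and the cone and base-point free theorems.
Jahnke and Radloff \cite{JR11} use the theorems of Kawamata and Koll\'ar in
the same way for a related problem.

The proof below uses none of these results, and never examines a special
fibre of the Iitaka fibration of $X$. Besides textbook material it relies on
the three classical facts (A), (B), (C) stated at the end of this section.
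It also gives a quick proof of \cite[Thm.1.3]{Hor13}, which extends work of
Fujiwara \cite{Fuj92}:

\begin{theorem}\label{product}
If $X$ is a projective manifold and $S^m\Omega_X$ is globally generated for
some $m\geq1$, then some finite \'etale cover of $X$ is the product of an
abelian variety and a manifold with ample canonical bundle.
\end{theorem}

The idea is to fix an ample line bundle $L$ on $X$ and to parametrise the
finite maps $u\colon A\to X$ from abelian varieties such that $u^*L$ is
symmetric. Since $\Omega_X$ is nef, a nonzero section of $u^*T_X$ has no
zeros. It follows that these maps can neither degenerate nor be deformed
with one point fixed. The evaluation map of the universal family is
therefore proper and unramified, and this family is the cover we want. The
method needs $L$, so it does not treat the K\"ahler threefolds of
\cite[Thm.1.4]{Hor13}.

\begin{center}
{\bf Notation and classical results}
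\end{center}

All schemes are defined over $\C$. Pull-backs, quotients, tensor products,
and symmetric and exterior powers of nef bundles are nef \cite[Ch.6]{Laz04}.
Saturating and dualising, one obtains:
\begin{itemize}
\item[$(*)$] If $V$ is a vector bundle on a smooth projective curve and
$V^*$ is nef, then every subsheaf of $V$ has degree at most zero.
\end{itemize}

A line bundle $N$ on an abelian scheme $Z\to T$ is \emph{symmetric} if
$[-1]^*N\simeq N$. We write $\phi_N$ for the homomorphism
$z\mapsto t_z^*N\otimes N^{-1}$ from $Z$ to its dual, where $t_z$ is
translation by $z$. If $N$ is relatively ample, then $\phi_N$ is a
polarisation, in particular an \'etale isogeny. A \emph{level $\ell$
structure} is a trivialisation of the finite \'etale group scheme $Z[\ell]$.

\smallskip
{\bf (A) Flat manifolds.} \emph{A projective manifold $F$ with $\Omega_F$
nef and $K_F\equiv0$ has a finite \'etale cover by an abelian variety.}
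This follows from the inequalities $0\leq c_2\leq c_1^2$ for nef bundles
\cite[Thm.2.5]{DPS94} and the theorems of Yau and Bieberbach
\cite[Ch.IV, \S4]{Kob87}. It is also used in \cite{Hor13}.

\smallskip
{\bf (B) Abelian schemes} \cite[Cor.6.6, Thm.6.14, Thm.7.9]{GIT}.
\emph{The group law of an abelian scheme is determined by the zero section.
A smooth projective family with a section over a connected base is an
abelian scheme with this zero section as soon as one fibre is an abelian
variety. Given $g,d\geq1$ and $\ell\gg0$, abelian schemes of relative
dimension $g$ with a polarisation of degree $d^2$ and a level $\ell$
structure have no nontrivial automorphisms and admit a fine quasi-projective
moduli scheme $\sA_{g,d,\ell}$.}

\smallskip
{\bf (C) Griffiths' curvature formula} \cite[Thm.5.2]{Gri70}.
\emph{Let $p\colon Z\to C$ be a polarised abelian scheme over a smooth
projective curve, let $E=p_*\Omega_{Z/C}$, and let
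$\theta\colon E\to E^*\otimes\Omega_C$ be the Kodaira--Spencer map. Then
every subbundle of $E$ contained in $\ker\theta$ has degree at most zero.}
Indeed the curvature of the Hodge metric satisfies
$\langle\Theta(\xi,\bar\xi)v,v\rangle=\|\theta_\xi v\|^2$, and curvature
decreases in subbundles.

\section{A structure result for covering families}

In this section nefness is used only through the following well-known
observation (cf.\ \cite[Prop.1.16]{DPS94}), which plays a role in
\cite{Hor13} as well.

\begin{lemma}\label{zero}
Let $V$ be a vector bundle on a connected reduced projective scheme, with
$V^*$ nef. A section of $V$ that vanishes at one point is zero.
\end{lemma}

\begin{proof}
Otherwise, by connectedness, some irreducible component contains a point
where the section vanishes and a point where it does not. Join them by an
irreducible curve. On its normalisation the section spans a line subbundle
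of positive degree, contradicting $(*)$.
\end{proof}

\begin{proposition}\label{cover}
Let $X$ be a projective manifold with $\Omega_X$ nef. Suppose that a general
point of $X$ lies in the image of a finite morphism $A\to X$ from some
abelian variety $A$ of dimension $g$. Then $X$ has a finite \'etale cover
$X'$ which is an abelian scheme of relative dimension $g$ over a projective
manifold $Y$.
\end{proposition}

\begin{remark}
Step 2 below is an instance of the known principle that abelian varieties
cannot degenerate without producing rational curves; see \cite{Zon14, BC24}.
Here Lemma \ref{zero} replaces the theory of degenerations. Fixing origins
by means of symmetric line bundles is a classical device, cf.\ \cite{Mum66}.
\end{remark}

\begin{proof}
We may assume $g\geq1$. Fix an ample line bundle $L$ on $X$.

\smallskip
{\bf Step 1: Construction of $X'$.}
For each $d\geq1$ choose $\ell$ as in (B). Let $\sH_d\to\sA_{g,d,\ell}$ be
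the relative scheme of morphisms $u$ from the universal abelian scheme to
$X$. It is a countable disjoint union of quasi-projective schemes
\cite[\S4.c]{Gro61}. Let $\lambda$ be the universal polarisation. Since
relative Hom and Picard schemes are separated, the conditions
\[
\phi_{u^*L}=\lambda,\qquad [-1]^*u^*L\simeq u^*L
\]
define a closed subscheme $\sM_d\subset\sH_d$. (The last two bundles agree
along the zero section, so they are isomorphic exactly when their relative
Picard classes are equal.) Thus $\sM_d$ is a fine moduli scheme for abelian
schemes $Z\to T$ of relative dimension $g$ with a level $\ell$ structure and
a morphism $u\colon Z\to X$ such that $u^*L$ is symmetric and relatively
ample, with $\deg\phi_{u^*L}=d^2$. Relative ampleness means that $u$ is
finite on every fibre.

Any finite morphism $u\colon A\to X$ from an abelian variety of dimension
$g$ occurs in some $\sM_d$ after a translation of $A$. Indeed, put $N=u^*L$.
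The bundle $t_x^*N=N\otimes\phi_N(x)$ is symmetric if and only if
$\phi_N(2x)=[-1]^*N\otimes N^{-1}$. The right hand side lies in
$\mathrm{Pic}^0(A)$ and $\phi_N$ is surjective, so such an $x$ exists.

The schemes $\sM_d$ have only countably many irreducible components
altogether. By the hypothesis and Baire's theorem, the universal family over
one of them dominates $X$. Let $Y\subset\sM_d$ be this component, with its
reduced structure, and let
\[
\varphi\colon X'\to Y,\qquad u\colon X'\to X
\]
be the abelian scheme and the dominant morphism that it carries.

\smallskip
{\bf Step 2: $Y$ is projective.}
Let $C^\circ$ be a dense open subset of a smooth projective curve $C$. As
$Y$ is quasi-projective, it suffices to show that every morphism
$C^\circ\to Y$ extends to $C$, after replacing $C$ by a finite cover.

The induced abelian scheme $Z^\circ\to C^\circ$ is finite over
$X\times C^\circ$. Take the closure of its image in $X\times C$ and
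normalise it in the function field of $Z^\circ$. This gives a normal
projective variety $Z$ with a finite morphism $(u,p)\colon Z\to X\times C$
such that $p^{-1}(C^\circ)=Z^\circ$. The map $p$ is flat with connected
fibres. We may assume that these fibres are reduced. Indeed, make a base
change whose ramification indices over $C\setminus C^\circ$ are divisible by
the multiplicities of all fibre components, and normalise. The fibres become
generically reduced, and a Cartier divisor on a normal variety has no
embedded components.

We claim that $Z_c=p^{-1}(c)$ is smooth for every $c\in C\setminus C^\circ$.
Let $V$ be the rank $g$ subbundle of the vector bundle $p_*u^*T_X$ that
agrees generically with $du(p_*T_{Z^\circ/C^\circ})$. We work over a small
neighbourhood of $c$, on which we choose a frame $v_1,\dots,v_g$ of $V$.
Since $V$ is a subbundle, no nontrivial $\C$-linear combination of the $v_i$
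is divisible in $p_*u^*T_X$ by a local parameter at $c$. Such a combination
therefore restricts to a nonzero section of $u^*T_X|_{Z_c}$, which has no
zeros by Lemma \ref{zero}. Hence the $v_i$ are linearly independent at every
point of $Z_c$.

Away from $Z_c$ we have $v_i=du(\xi_i)$ for vector fields $\xi_i$ tangent to
the fibres of $p$. At a general point of any component of $Z_c$, the map $p$
is smooth and the finite map $u|_{Z_c}$ is an immersion. Near such a point
$T_{Z/C}$ is a subbundle of $u^*T_X$, and it contains $v_i$ by continuity.
So $\xi_i$ is regular in codimension one, and by normality it extends to an
$\sO_C$-linear derivation of $\sO_Z$. Restricting, we obtain $g$ vector
fields on $Z_c$. They are linearly independent in every Zariski tangent
space, because their images $v_i$ are. Their local flows are local
automorphisms of $Z_c$, and they move any given point through a set of
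dimension $g$. The singular locus of $Z_c$ is invariant under these flows
and has dimension less than $g$, so it is empty. This proves the claim.

Thus $p$ is smooth. The zero section extends to $C$ by properness, so
$Z\to C$ is an abelian scheme by (B). The level structure extends because
$Z[\ell]$ is finite \'etale over $C$. The bundle $u^*L$ is relatively ample
because $(u,p)$ is finite, so $\phi_{u^*L}$ extends the polarisation. We
obtain an extension $C\to\sH_d$, and it takes values in the closed
subvariety $Y$.

\smallskip
{\bf Step 3: $du$ is injective on every Zariski tangent space of $X'$.}
Let $A$ be a fibre of $\varphi$ and put $u_A=u|_A$. Let $W$ be a vector
bundle on $A$ with trivial determinant. Lemma \ref{zero}, applied to
$\bigwedge^{\rk W}u_A^*T_X$, shows:
\begin{itemize}
\item[$(**)$] A map $W\to u_A^*T_X$ is injective either at every point of
$A$ or at no point.
\end{itemize}
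Taking $W=T_A$, we see that the finite map $u_A$ is an immersion.

Let $w$ be a tangent vector of $X'$ at a point $a\in A$, with $du(w)=0$. It
suffices to show that $\tau=d\varphi(w)$ is zero, for then $w$ is tangent to
$A$. View $\tau$ as a morphism $D\to Y$, where
$D=\Spec\C[\varepsilon]/(\varepsilon^2)$, and let $Z\to D$ and
$u_Z\colon Z\to X$ be the induced family. Since $\sM_d$ is a fine moduli
scheme, we have to show that this family is constant.

The Zariski tangent spaces of $Z$ form the vector bundle
$W=\mathcal{D}er_\C(\sO_Z,\sO_A)$ on $A$. Evaluation at $\varepsilon$ gives
an exact sequence
\[
0\to T_A\to W\to\sO_A\to0,
\]
so $\det W$ is trivial. The map $du_Z\colon W\to u_A^*T_X$ kills the nonzero
vector $(w,\partial_\varepsilon)\in W_a$. By $(**)$ it has a kernel at every
point. As it is injective on $T_A$, its kernel is a line subbundle mapping
isomorphically onto $\sO_A$. So there is a derivation
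$\delta\colon\sO_Z\to\sO_A$ with $\delta(\varepsilon)=1$ that kills all
functions pulled back from $X$. The map $h\mapsto h|_A+\varepsilon\delta(h)$
then identifies $Z$ with $A\times D$, in such a way that
$u_Z=u_A\circ\mathrm{pr}_1$.

Under this identification the zero section of $Z$ becomes a tangent vector
$x\in T_0A\subset A(D)$. By (B), the inversion of $Z$ becomes
$z\mapsto2x-z$. Put $N=u_A^*L$. The bundle $u_Z^*L=\mathrm{pr}_1^*N$ is
invariant under this inversion by the definition of $\sM_d$. It is also
invariant under $z\mapsto-z$, since $N$ is symmetric. Hence it is invariant
under translation by $2x$, which means that $d\phi_N(2x)=0$. As $\phi_N$ is
\'etale, we get $x=0$. So $Z=A\times D$ as abelian schemes, and the level
structure is constant because $A[\ell]$ is \'etale. Thus $\tau=0$.

\smallskip
{\bf Step 4: Conclusion.}
By Step 2 the variety $X'$ is projective. It dominates $X$, so
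$\dim X'\geq\dim X$. By Step 3 its Zariski tangent spaces have dimension at
most $\dim X$. Hence $X'$ is smooth and $du$ is everywhere bijective, so
$u\colon X'\to X$ is a finite \'etale cover. Since $\varphi$ is smooth and
surjective, $Y$ is smooth as well.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Put $k=\kappa(X)$ and $g=\dim X-k$. As $K_X$ is semiample, the Iitaka
fibration of $X$ is a morphism. Its general fibre $F$ is a manifold of
dimension $g$ with $K_F\equiv0$, and $\Omega_F$ is nef as a quotient of
$\Omega_X|_F$. By (A) we can apply Proposition \ref{cover}. We get a finite
\'etale cover $X'\to X$ and an abelian scheme $\varphi\colon X'\to Y$ with
$\dim Y=k$. If $k=0$ we are done, so assume $k\geq1$.

Let $E=\varphi_*\Omega_{X'/Y}$. Then $\Omega_{X'/Y}=\varphi^*E$, so
\[
K_{X'}=\varphi^*(K_Y+\det E).
\]
Since $\kappa(X')\geq\kappa(X)=\dim Y$, the divisor $K_Y+\det E$ is big. The
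nef bundle $\Omega_{X'}$ restricts to $\Omega_Y\oplus E$ on the zero
section. Therefore $E$, $\Omega_Y$, $K_Y$ and
$T_Y\otimes K_Y\simeq\bigwedge^{k-1}\Omega_Y$ are nef. It remains to prove
that $K_Y$ is ample: then $K_Y+\det E$ is ample too, so $\varphi$ is the
Iitaka fibration of $X'$.

In what follows, $\nu\colon C\to Y$ is the normalisation of an arbitrary
irreducible curve in $Y$.

\smallskip
{\bf Step 1: $K_Y$ is big.}
Let $\theta\colon E\to E^*\otimes\Omega_Y$ be the Kodaira--Spencer map of
$\varphi$, and let $I$ be the image of $\nu^*\theta$. The Kodaira--Spencer
map of the induced family over $C$ factors through $\nu^*\theta$, so
$\deg\ker\nu^*\theta\leq0$ by (C). Moreover $I\otimes\nu^*K_Y^{-1}$ is a
subsheaf of the dual of the nef bundle $\nu^*(E\otimes T_Y\otimes K_Y)$. By
$(*)$ we obtain
\[
\det E\cdot C\ \leq\ \deg I\ \leq\ (\rk I)\,K_Y\cdot C\ \leq\ g\,K_Y\cdot C.
\]
So $gK_Y-\det E$ is nef. Adding the big divisor $K_Y+\det E$, we see that
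$(g+1)K_Y$ is big.

\smallskip
{\bf Step 2: $K_Y$ is ample.}
By Kodaira's lemma we can write $mK_Y\sim H+B$ with $m\geq1$, $H$ ample and
$B$ effective. Let $r_0$ be the largest multiplicity of $B$ at a point of
$Y$, and let $r\geq0$ be its smallest multiplicity at a point of $\nu(C)$.
The section of $\sO_Y(B)$ defining $B$ vanishes to order at least $r$ at
every point of $\nu(C)$. Its Taylor terms of degree $r$ therefore form a
section of $\nu^*(S^r\Omega_Y\otimes\sO_Y(B))$, which is nonzero by the
choice of $r$. This gives an inclusion
\[
\nu^*\sO_Y(-B-rK_Y)\subset\nu^*\bigl(S^r(T_Y\otimes K_Y)\bigr)^*.
\]
By $(*)$ we have $(B+rK_Y)\cdot C\geq0$. Since $r\leq r_0$ and $K_Y$ is nef,
it follows that $B+r_0K_Y$ is nef. Hence $(m+r_0)K_Y\sim H+(B+r_0K_Y)$ is
ample.
\end{proof}

\begin{remark}
Step 1 adapts the usual proof of the Arakelov inequality (cf.\
\cite{Fal83}), with $\Omega_Y$ in place of $\Omega_C$. Step 2 is an
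elementary form of Demailly's principle that the failure of an effective
divisor to be nef is controlled by its multiplicities and a lower bound for
the tangent bundle \cite{Dem92}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{product}]
The hypothesis implies that $\Omega_X$ is nef and, on taking the determinant
of $S^m\Omega_X$, that $K_X$ is semiample. Let $\varphi\colon X'\to Y$ be as
in the previous proof; we may assume $g,k\geq1$. On a fibre $A$, the bundle
$V=\Omega_{X'}|_A$ sits in the conormal sequence
\[
0\to\sO_A^{\oplus k}\to V\to\Omega_A\simeq\sO_A^{\oplus g}\to0.
\]
A globally generated bundle on $A$ with trivial determinant is trivial, so
$S^mV$ is trivial. Let $s$ be a nowhere vanishing section of $V$.
Multiplication by $s^{m-1}$ makes $V$ a subbundle of $S^mV$, so $V^*$ is
globally generated and hence trivial. The conormal sequence thus consists of
trivial bundles, so it splits. This says that the Kodaira--Spencer map of
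$\varphi$ vanishes at every point. The classifying morphism
$Y\to\sA_{g,d,\ell}$ then has zero differential and is constant, so
$X'\simeq Y\times A$.
\end{proof}

\end{document}
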